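\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CP{\mathbb CP^2}
\def\cP{\mathcal P}
\def\cG{\mathcal G}
\def\cU{\mathcal U}

\title{Manifolds from functions on surfaces, by counting saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gay's theorem that generic families of functions on surfaces, with at most two parameters, describe all closed oriented $3$-- and $4$--manifolds together with their cobordisms to standard manifolds. No singular level sets are classified. A level contains at most three saddles, so level circles cut the surface into pieces of genus at most one. This reduces the cobordism problem to the Euclidean algorithm for slopes on a torus.
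\end{abstract}

\maketitle

A Morse function with distinct critical values on a surface singles out a handlebody, the one in which its level circles bound disks. Gay~\cite{Gay} showed that, in the same way, a loop of functions gives a closed $4$--manifold and a disk of functions gives a $5$--manifold. His result is Theorem~\ref{T:Main} below, and our purpose is to give it a simpler proof. It has two classical consequences.

\begin{theorem}[Rohlin~\cite{Rohlin3}, Thom~\cite{Thom}]\label{T:3}
The oriented cobordism group $\Omega_3$ is zero.
\end{theorem}

\begin{theorem}[Pontrjagin, Rohlin~\cite{Rohlin4}]\label{T:4}
The oriented cobordism group $\Omega_4$ is generated by $\CP$.
\end{theorem}

The proof in~\cite{Gay} lists the neighborhoods of a level with two saddles, treats the codimension two degenerations one by one, bounds the number of times the handlebody changes around a triple point, and assembles a $5$--manifold from model pieces. We omit all of these steps. To each function $f$ in a family, degenerate or not, we attach the graph $\cG(f)$ of \emph{all} handlebodies in which its level circles bound disks. This graph can only shrink when $f$ is perturbed. It is connected, and every loop in it gives a multiple of $[\CP]$ in $\Omega_4$. So we never need to know which loop surrounds a given degeneration.

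The closest other work is that of Islambouli and Klug~\cite{IK}. They derive Theorem~\ref{T:4} from the simple connectivity of the pants complex~\cite{HT,Hatcher} by computing the effect of each kind of $2$--cell; we do not need that theorem. Costantino and Thurston~\cite{CT} and Saeki~\cite{Saeki} build cobordisms from the singular fibers of stable maps. Several of our tools are borrowed. The $4$--manifold of a loop of handlebodies comes from~\cite{GK,Gay,IK,IN,Isl}. Bounding genus by Euler characteristic appears in~\cite{Hatcher,Gay}, and Hatcher~\cite{Hatcher} also passes to slopes on a capped-off torus. Shortening a loop of slopes is a classical argument from the theory of torus actions~\cite{OR,Melvin}; see~\cite{IKLM} for the translation to handlebodies. Lemmas~\ref{L:U} and~\ref{L:Switch} have counterparts in~\cite{Gay,Isl}, and we use trisections as Gay does. Our contribution is to organize the proof around the graphs $\cG(f)$.

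Manifolds are smooth, compact and oriented, corners are rounded, and $\Sigma$ is a closed connected surface. A diffeomorphism is \emph{rel $\Sigma$} if it is the identity on $\Sigma$. The next two definitions are those of~\cite{Gay}.

\begin{definition}\label{D:Generic}
Let $A$ be one of $B^0,S^0,B^1,S^1,B^2$, and let $n=\dim A$. A smooth family $F\colon A\to C^\infty(\Sigma)$ is \emph{generic} if the following hold.
\begin{itemize}
\item Near each critical point, $F$ has a local model $\pm x^2\pm y^2$ (Morse), $x^3+tx\pm y^2$ (birth/death, $n\ge1$) or $x^4+sx^2+tx\pm y^2$ (swallowtail, $n=2$). Here $s,t$ are coordinates on $A$.
\item In $A\times\R$, the sheets of Morse critical values cross transversely, at most $n+1$ at a point. The birth/death values are embedded and transverse to these sheets. A swallowtail is the only critical point on its level.
\item These loci are in general position with respect to $\partial A\times\R$, so that $\partial F=F|_{\partial A}$ is generic.
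\end{itemize}
Each $\Sigma$ also carries one family over $S^{-1}=\partial B^0$, the empty one, which counts as generic.
\end{definition}

Thus a \emph{generic function} is a Morse function with distinct critical values. A generic path or loop consists of generic functions except at finitely many \emph{exceptional} parameters. (Events at different heights may share a parameter.) In any generic family, each function has finitely many critical points, and its gradient has index $1$ at local extrema and index at least $-1$ elsewhere. Call the points of index $-1$ \emph{saddles}. Then
\begin{equation}\label{E:Saddles}
\text{each level of each $F(a)$ contains at most $n+1$ saddles.}
\end{equation}

We use the standard transversality results~\cite{Cerf}. Generic functions are dense. A continuous loop of functions can be approximated by a generic loop, with no change on closed intervals near which it is already generic. A generic family over $\partial B^1$ or $\partial B^2$ extends to a generic family over the ball.

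\begin{definition}
A \emph{manifold-surface pair} $(Y,\Sigma)$ is a manifold $Y$ with an embedded surface $\Sigma$, lying in $\partial Y$ if $Y$ has boundary. Its boundary is $(\partial Y,\Sigma)$ in that case, and is empty otherwise.
\end{definition}

\begin{theorem}[Gay~\cite{Gay}]\label{T:Main}
For $A\in\{S^{-1},B^0,S^0,B^1,S^1,B^2\}$, one can assign to every generic family $F\colon A\to C^\infty(\Sigma)$, on every surface $\Sigma$, a manifold-surface pair $\cP(F)=\cP_A(F)$ of dimension $\dim A+3$ so that the following hold.
\begin{enumerate}
\item\label{I:Empty} The family over $S^{-1}$ is assigned $(\Sigma,\Sigma)$.
\item\label{I:Bdy} If $A\ne B^2$, then $\partial\cP(F)=\cP(\partial F)$. When $A$ is a sphere, both sides are understood to be empty.
\item\label{I:Disk} If $A=B^2$, then for some $p,q\ge0$,
\[
\partial\cP(F)=\cP(\partial F)\amalg\bigl(\amalg^p(\CP,\emptyset)\bigr)\amalg\bigl(\amalg^q(\overline{\CP},\emptyset)\bigr).
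\]
\item\label{I:All} For $n=-1,0,1$, each closed connected $(n+3)$--manifold $M$ contains a surface $\Sigma$ such that $(M,\Sigma)$ is diffeomorphic rel $\Sigma$ to $\cP(F)$ for some generic $F\colon S^n\to C^\infty(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T:3} and~\ref{T:4}]
Present a closed connected $3$-- or $4$--manifold by a family over $S^0$ or $S^1$, extend the family generically over the ball, and apply item~\ref{I:Bdy} or~\ref{I:Disk}.
\end{proof}

We prove Theorem~\ref{T:Main} in order of dimension, taking item~\ref{I:Empty} as a definition. Besides transversality and elementary facts about handlebodies, we quote only the existence of Heegaard splittings and trisections and the theorem of Laudenbach and Po\'enaru. All of these are also inputs to~\cite{Gay}.

\begin{definition}
A \emph{filling} of $\Sigma$ is a handlebody with boundary $\Sigma$, up to diffeomorphism rel $\Sigma$; we fix a representative of each. As in~\cite{Isl}, fillings $H,H'$ are \emph{dual} if $-H\cup_\Sigma H'\cong\#^kS^1\times S^2$ for some $k\ge0$. In particular each filling is dual to itself. Fillings and dual pairs are the vertices and edges of a graph $\cG$.

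For a multicurve $C\subset\Sigma$, let $\cG(C)$ be the full subgraph of $\cG$ on the fillings in which every curve of $C$ bounds a disk. The \emph{pieces} of $C$ are the closed surfaces obtained by cutting $\Sigma$ along $C$ and capping off with disks. We call $C$ \emph{complete} if all pieces are spheres, and \emph{small} if all are spheres or tori.
\end{definition}

Disjoint curves that bound disks in a handlebody bound disjoint disks, and these cut it into handlebodies. So the vertices of $\cG(C)$ are exactly the results of filling each piece and attaching one $1$--handle for each curve of $C$. A sphere has one filling, and a filling of a torus is determined by its meridian slope. In particular, $\cG(C)$ is a single vertex if $C$ is complete.

\begin{lemma}\label{L:Small}
Let $C$ be small. Two vertices of $\cG(C)$ are dual if and only if their slopes on each torus piece have intersection number at most one. The graph $\cG(C)$ is nonempty and connected.
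\end{lemma}

\begin{proof}
The manifold $-H\cup_\Sigma H'$ is the connected sum of the corresponding manifolds for the pieces and some copies of $S^1\times S^2$. A sphere contributes $S^3$. A torus whose slopes meet $d$ times contributes $S^1\times S^2$ if $d=0$, $S^3$ if $d=1$, and a lens space, hence torsion in homology, if $d\ge2$. By the Euclidean algorithm, any two slopes are joined by a sequence of steps with $d=1$.
\end{proof}

\begin{definition}
A \emph{level circle} of $f\in C^\infty(\Sigma)$ is a component of a level set that contains no critical point. Let $\cG(f)$ be the full subgraph of $\cG$ on the fillings in which all level circles of $f$ bound disks.
\end{definition}

\begin{lemma}\label{L:Count}
Let $f=F(a)$ belong to a generic family.
\begin{enumerate}
\item[(a)] $\cG(f)=\cG(C)$ for a small multicurve $C$, which is complete if $f$ is a generic function.
\item[(b)] $\cG(F(a'))\subset\cG(F(a))$ for all $a'$ near $a$.
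\end{enumerate}
\end{lemma}

\begin{proof}
Choose a regular value between each two consecutive critical values of $f$, and let $C$ be the preimage of the chosen values. Every level circle is isotopic to a curve of $C$, so $\cG(f)=\cG(C)$. The chosen values remain regular for $F(a')$, with preimage isotopic to $C$. This gives (b).

Let $N$ be a component of $\Sigma$ cut along $C$, with genus $g$, with $b$ boundary circles, and containing $e$ local extrema and $s$ saddles of $f$. The maximum and the minimum of $f|_N$ each occur on a boundary circle or at a local extremum, so $b+e\ge2$. The Poincar\'e--Hopf theorem gives $2-2g-b\ge e-s$. Therefore
\[
2g\le s.
\]
The saddles in $N$ lie on one level. By~\eqref{E:Saddles}, $s\le3$, and $s\le1$ if $f$ is a generic function.
\end{proof}

\begin{proof}[Construction of $\cP_{B^0}$ and $\cP_{S^0}$]
For a generic function $f$, the graph $\cG(f)$ has a single vertex $H(f)$. Put $\cP_{B^0}(f)=(H(f),\Sigma)$ and
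\[
\cP_{S^0}(F)=\bigl(-H(F(-1))\cup_\Sigma H(F(1)),\,\Sigma\bigr).
\]
Item~\ref{I:Bdy} holds in both cases.
\end{proof}

Laudenbach and Po\'enaru~\cite{LP} proved that every diffeomorphism of $\#^kS^1\times S^2$ extends over $\natural^kS^1\times B^3$. So if $H,H'$ are dual, then $-H\cup_\Sigma H'$ bounds a $4$--dimensional $1$--handlebody $V(H,H')$, unique rel boundary. We call it a \emph{sector}, with \emph{walls} $H$ and $H'$.

\begin{definition}
For a path $\gamma=(H_0,\dots,H_m)$ in $\cG$, with $m\ge1$, let
\[
W(\gamma)=V(H_0,H_1)\cup_{H_1}\dots\cup_{H_{m-1}}V(H_{m-1},H_m).
\]
Its boundary is $-H_0\cup_\Sigma H_m$. If $\gamma$ is a loop, gluing $H_m$ to $H_0$ by the identity gives a closed $4$--manifold $X(\gamma)$.
\end{definition}

Reversing $\gamma$ reverses the orientation. Repeating a vertex changes nothing, since $V(H,H)$ is just a thickening of $H$. By uniqueness of sectors, any closed $4$--manifold divided into $1$--handlebodies by a cyclic sequence $\gamma$ of walls around $\Sigma$ is diffeomorphic rel $\Sigma$ to $X(\gamma)$.

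\begin{proof}[Construction of $\cP_{B^1}$ and $\cP_{S^1}$]
By Lemma~\ref{L:Count}(b), $H(F(t))$ is constant between exceptional parameters, and its values $H_-,H_+$ just before and after an exceptional parameter $t$ both lie in $\cG(F(t))$. This graph is connected by Lemmas~\ref{L:Small} and~\ref{L:Count}(a). Choose a shortest path in it from $H_-$ to $H_+$. Concatenating these paths gives a path or loop $\gamma(F)$, taken to be constant if the filling never changes. Put
\[
\cP_{B^1}(F)=\bigl(W(\gamma(F)),\Sigma\bigr),\qquad \cP_{S^1}(F)=\bigl(X(\gamma(F)),\Sigma\bigr).
\]
Item~\ref{I:Bdy} follows from the formula for $\partial W(\gamma)$.
\end{proof}

To prove item~\ref{I:All} we need functions with prescribed fillings. Let $\cU(H)\subset C^\infty(\Sigma)$ be the set of functions whose level circles include a complete multicurve bounding disks in $H$. If $f\in\cU(H)$ belongs to a generic family, then $\cG(f)$, being nonempty, is the single vertex $H$.

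\begin{lemma}\label{L:U}
The set $\cU(H)$ is open, nonempty and path connected.
\end{lemma}

\begin{proof}
Level circles persist up to isotopy under perturbation, so $\cU(H)$ is open. Say that $f$ is \emph{adapted} to a co-oriented multicurve if each of its curves is a level circle across which $f$ increases. The adapted functions form a nonempty convex set, and two disjoint multicurves, however co-oriented, have a common adapted function. So it suffices to join any two complete multicurves $C,C'$ bounding disks in $H$ by a chain of such multicurves, each disjoint from the next.

This is the usual outermost arc argument. Replacing $C$ by a parallel copy, let $C,C'$ bound transverse systems $D,D'$ of disjoint disks. Remove the circles of $D\cap D'$ by innermost disk swaps. If arcs remain, an outermost one cuts off a disk in $D'$ whose interior misses $D$. Surger $D$ along this disk, replacing one component $d$ by two disks $d_1,d_2$, and push the new system off $D$. It meets $D'$ in fewer arcs. Its boundary is still complete: the curves $\partial d,\partial d_1,\partial d_2$ cobound a pair of pants, so deleting $\partial d$ from $C\cup\partial d_1\cup\partial d_2$ joins two distinct planar regions along one circle. Induct on the number of arcs.
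\end{proof}

A \emph{standard diagram} for fillings $H,H'$ consists of meridian systems $\alpha_1,\dots,\alpha_g$ for $H$ and $\beta_1,\dots,\beta_g$ for $H'$ with the following properties, for some $k$. The sets $\alpha_i\cup\beta_i$ are pairwise disjoint, $\alpha_i=\beta_i$ for $i\le k$, and $\alpha_i$ crosses $\beta_i$ once for $i>k$.

\begin{lemma}\label{L:Switch}
If $H,H'$ have a standard diagram, there is a generic path $f_t$, $|t|\le\epsilon$, that lies in $\cU(H)$ for $t<0$ and in $\cU(H')$ for $t>0$.
\end{lemma}

\begin{proof}
Take disjoint regular neighborhoods $T_i$ of the sets $\alpha_i\cup\beta_i$. For $i\le k$, let $f_t$ on $T_i$ be a coordinate normal to $\alpha_i$. For $i>k$, identify $T_i$ with $\{\cos x+\cos y\le1\}\subset(\R/2\pi\Z)^2$ so that $\alpha_i=\{y=\pi\}$ and $\beta_i=\{x=\pi\}$, and put
\[
f_t=5i+(1+t)\cos x+(1-t)\cos y .
\]
This has a minimum at height $5i-2$ and saddles at heights $5i\pm2t$. For small $t$, its level $5i$ consists of two circles parallel to $\alpha_i$ if $t<0$, and to $\beta_i$ if $t>0$. Extend over $\Sigma$ in the form $f_t=f_0+t\phi$, with $f_0$ Morse and with no further coincidences among its critical values. For small $\epsilon$ this path is generic.
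\end{proof}

\begin{proof}[Proof of item~\ref{I:All} of Theorem~\ref{T:Main}]
For $n=-1$ take $\Sigma=M$. For $n=0$ take a Heegaard splitting $M=-H\cup_\Sigma H'$ and generic functions in $\cU(H)$ and $\cU(H')$.

For $n=1$ we use the trisection theorem~\cite[Theorem~4]{GK}. It divides $M$ into three $1$--handlebodies by walls $H_1,H_2,H_3$ around a surface $\Sigma$, so that each pair $H_i,H_{i+1}$ (indices mod $3$) has a standard diagram. Take the three paths given by Lemma~\ref{L:Switch}, and join their ends inside the sets $\cU(H_i)$ by Lemma~\ref{L:U}. Perturb the resulting loop to a generic loop $F$, keeping the middle halves of the three paths fixed. The three remaining arcs stay in the open sets $\cU(H_i)$. So the filling changes only at the three midpoints, from $H_i$ to $H_{i+1}$. These fillings are dual, so $\gamma(F)=(H_1,H_2,H_3,H_1)$ up to repeated vertices. Hence $\cP(F)\cong(M,\Sigma)$ rel $\Sigma$.
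\end{proof}

It remains to treat disks of functions. Call a loop $\gamma$ in $\cG$ \emph{good} if $[X(\gamma)]\in\Omega_4$ is a multiple of $[\CP]$.

\begin{lemma}\label{L:Chord}
If the paths $\gamma_1,\gamma_2,\gamma_3$ all run from $H$ to $H'$, then
\[
[X(\gamma_1\gamma_2^{-1})]+[X(\gamma_2\gamma_3^{-1})]=[X(\gamma_1\gamma_3^{-1})].
\]
In particular, a loop of the form $\gamma\gamma^{-1}$ is good, and so is any loop that a chord cuts into two good loops.
\end{lemma}

\begin{proof}
We have $X(\gamma_i\gamma_j^{-1})=W(\gamma_i)\cup_\partial-W(\gamma_j)$. Multiply the two manifolds on the left by $[0,1]$, and glue $-W(\gamma_2)\times\{1\}$ in the first to $W(\gamma_2)\times\{1\}$ in the second. This is the required cobordism. Taking all three paths equal shows that $[X(\gamma\gamma^{-1})]=0$.
\end{proof}

\begin{lemma}\label{L:Good}
If $C$ is small, every loop $\gamma$ in $\cG(C)$ is good.
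\end{lemma}

\begin{proof}
By Lemma~\ref{L:Small}, $\gamma$ gives a loop $\gamma^j$ of dual fillings of each piece $\Sigma^j$. Each curve of $C$ determines two capping disks in $\coprod\Sigma^j$. Remove small $4$--balls about their centers from $\coprod X(\gamma^j)$, and join the two boundary spheres by $S^3\times[0,1]$, matching corresponding sectors. Doing so for every curve restores $\Sigma$, and attaches one $1$--handle per curve to each wall and each sector. The result is therefore $X(\gamma)$. Surgery preserves cobordism classes, so $[X(\gamma)]=\sum_j[X(\gamma^j)]$. Thus we may assume that $\Sigma$ is a sphere or a torus.

Induct on the length of $\gamma$. Up to repeated vertices, a loop of length at most two has the form $\delta\delta^{-1}$ and is good. Deleting repeated vertices disposes of the sphere. We are left with a loop of at least three slopes, which we represent by primitive vectors in $\Z^2$, consecutive ones forming a basis. Let $v$ be one of greatest Euclidean length. Let $u,w$ be its neighbors in the loop, with signs chosen so that $\det(u,v)=\det(w,v)=1$. Then $w-u=kv$ for an integer $k=\det(u,w)$. Since $w\ne-u$, we have $|w-u|<2|v|$, and hence $|k|\le1$.

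So $u$ and $w$ are dual, and the edge between them cuts $\gamma$ into a shorter loop and the triangle $(u,v,w,u)$. If $k=0$, the triangle is good because $u=w$. If $k=\pm1$, a diffeomorphism of the torus takes its slopes to $(1,0),(0,1),(1,1)$. These are the meridians of the three solid tori that divide $\CP$ into the balls $\{[z_0:z_1:z_2]:|z_i|=\max_l|z_l|\}$. So the triangle gives $\CP$ or $\overline{\CP}$. Lemma~\ref{L:Chord} completes the induction.
\end{proof}

\begin{proof}[Construction of $\cP_{B^2}$]
Let $F\colon B^2\to C^\infty(\Sigma)$ be generic, and write $\cG_a=\cG(F(a))$. By Lemmas~\ref{L:Small}, \ref{L:Count}(a) and~\ref{L:Good}, each $\cG_a$ is nonempty and connected, and all its loops are good. For an arc $e\subset B^2$, the graph $\cG_e=\bigcup_{a\in e}\cG_a$ is also connected: by Lemma~\ref{L:Count}(b), the component containing $\cG_a$ is a locally constant function of $a\in e$.

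Identify $B^2$ with a square. By Lemma~\ref{L:Count}(b) and compactness, there is a rectangular grid so fine that, for each cell $Q$, all the graphs $\cG_a$ with $a\in Q$ lie in a single graph $\cG_{a(Q)}$. We may arrange that no grid vertex is an exceptional parameter of $\partial F$. Label each grid vertex $v$ by a filling $H_v\in\cG_v$, and each grid edge $e$ from $v$ to $w$ by a path in $\cG_e$ from $H_v$ to $H_w$. On boundary edges use the corresponding portions of $\gamma(\partial F)$.

The loop around a cell $Q$ lies in $\cG_{a(Q)}$, so it is good. Any larger rectangle of cells is cut by a grid line into two smaller ones. By Lemma~\ref{L:Chord} and induction, the loop around every rectangle is good. In particular $\gamma(\partial F)$ is good. That is, stacking the cobordisms above gives a $5$--manifold $Z$ with
\[
\partial Z=X(\gamma(\partial F))\amalg(\amalg^p\CP)\amalg(\amalg^q\overline{\CP})
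\]
for some $p,q\ge0$. Put $\cP_{B^2}(F)=(Z,\Sigma)$. This establishes item~\ref{I:Disk} and completes the proof of Theorem~\ref{T:Main}.
\end{proof}

\begin{remark}
The following comparisons with~\cite{Gay} were not used above. When the events in a path of functions occur one at a time, Gay's analysis shows that $H_-$ and $H_+$ are always dual, so our pairs of dimension at most four are the ones he constructs. One can also make the switches in Lemma~\ref{L:Switch} occur one at a time, by replacing $t$ with $t-t_i$ on $T_i$ for small distinct $t_i$. The edge from $H$ to $H'$ then becomes a path $\gamma$ along which each torus changes slope once. As in the first paragraph of the proof of Lemma~\ref{L:Good}, $W(\gamma)$ is a union of balls and $1$--handles, so it is again $V(H,H')$.
\end{remark}

\end{document}
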